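\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sD}{\mathscr{D}}
\renewcommand{\d}{\partial}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}

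\title{Weight filtrations and $b$-functions without a group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the localization of a simple holonomic $\sD$-module along a function. In the presence of enough symmetry, L\H{o}rincz and Yang identified the weight level of an element with the multiplicity of a root of a $b$-function. They asked whether, in general, each step of the weight filtration is generated by the elements that satisfy the corresponding bound on this multiplicity.

We show that the answer is negative, by an arbitrarily large margin, already for Hodge modules along a normal crossing divisor. On the other hand, it is positive for every module at the generic points of the locus where it can fail. For the structure sheaf it is positive for all isolated singularities, all Thom--Sebastiani sums and all hypersurfaces of multiplicity two. In these cases we prove that every section of the vanishing cycle module is the class of a rational function. After adding a square, this describes the kernel filtration of the monodromy of an arbitrary function in terms of $b$-functions of rational functions.
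\end{abstract}

\maketitle

\section{Introduction}

This paper studies how much of the weight filtration on a localized $\sD$-module can be read from the $b$-functions of its elements when no group acts.

Throughout, $X$ is a smooth irreducible complex affine variety, $f$ is a nonconstant regular function, and $\cS$ is a simple holonomic $\sD_X$-module with $\cM=\cS_f\neq 0$. For $\alpha\in\C$, the module $\cM f^{-\alpha}$ carries a weight filtration. It comes from mixed Hodge modules \cite{Sai90} when $\cS=\cO_X$ and $\alpha\in\Q$, and from mixed twistor $\sD$-modules in general; see \cite{LY26}. We write it as $W_0\subseteq W_1\subseteq\cdots$, indexed so that $W_0$ is the intermediate extension. The \emph{weight level} $\omega_{m,\alpha}$ of $m\in\cM$ is the least $\ell\geq0$ with $mf^{-\alpha}\in W_\ell$.

Let $b_m^{(k)}(s)$ be the monic polynomial of least degree with $b_m^{(k)}(s)\,mf^s\in\sD_X[s]\,mf^{s+k}$. Put
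\[
\nu_{m,\alpha}=\lim_{k\to\infty}\mult_{s=-\alpha}b_m^{(k)}(s),
\qquad
\cN_\ell=\{mf^{-\alpha}\mid \nu_{m,\alpha}\leq\ell\}.
\]
L\H{o}rincz and Yang \cite[Theorem 1.2]{LY25} proved that $\omega_{m,\alpha}=\nu_{m,\alpha}$ in an equivariant setting, where $f$ is a semi-invariant of a reductive group and $m$ lies in an irreducible isotypic component. In \cite{LY26} they showed that $\omega_{m,\alpha}\leq\nu_{m,\alpha}$ always holds and can be strict. They then asked \cite[Question 1.4]{LY26} whether one always has
\begin{equation}\label{eq:question}
W_\ell=\sD_X\cdot\cN_\ell .
\end{equation}
They verified this for certain values of $\ell$, for quasi-homogeneous isolated singularities, for hyperplane arrangements, and for semi-invariants on spherical varieties.

We approach \eqref{eq:question} through an $\cO_X$-linear map
\[
e\colon \cM\longrightarrow\Psi_\alpha:=\gr_V^\alpha\iota_+\cM ,
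\]
where $\iota$ is the graph embedding of $f$. It sends $m$ to the component of $mf^s$ on which $N=s+\alpha$ is nilpotent (Section \ref{sec:recollection}). The number $\nu_{m,\alpha}$ is the least $\ell$ with $N^\ell e(m)=0$. Although $e$ is not $\sD_X$-linear, we show that it is often surjective.

\subsection{The structure sheaf}
Let $\cS=\cO_X$. Set $\varepsilon=1$ if $\alpha\in\Z$ and $\varepsilon=0$ otherwise. Then
\[
\Phi_\alpha=\Psi_\alpha/\ker N^{\varepsilon}
\]
is the corresponding summand of the vanishing cycle module of $f$. It is supported on the critical locus.

\begin{thm}\label{thm:main}
Assume that at each point of $f^{-1}(0)$ one of the following holds:
\begin{enumerate}
\item[(a)] $f$ has an isolated critical point;
\item[(b)] \'etale locally, $f=f_1(x)+f_2(y)$ for nonconstant functions in separate variables;
\item[(c)] $f$ has multiplicity at most two.
\end{enumerate}
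Then for every $\alpha\in\Q$ the map $(\cO_X)_f\to\Phi_\alpha$ induced by $e$ is surjective. Moreover
\[
W_\ell=\cN_\ell+W_\varepsilon\quad\text{for }\ell\geq\varepsilon,
\qquad
W_\ell=\sD_X\cdot\cN_\ell\quad\text{for }\ell\geq0 .
\]
\end{thm}

No homogeneity is assumed, and in (b) and (c) the singular locus is unrestricted. The theorem gives a substitute for the equivariant formula, and it tells us exactly when no correction is needed.

\begin{corollary}\label{cor:level}
Keep the assumptions of Theorem \ref{thm:main}.
\begin{enumerate}
\item If $\omega_{m,\alpha}>\varepsilon$, then $\omega_{m,\alpha}=\min\{\nu_{m+m',\alpha}\mid m'f^{-\alpha}\in W_\varepsilon\}$.
\item The equality $\omega_{m,\alpha}=\nu_{m,\alpha}$ holds for all $m$ if and only if $N\Phi_\alpha=0$. Otherwise there is an $m$ with $\omega_{m,\alpha}\leq\varepsilon$ and $\nu_{m,\alpha}=n_\alpha-1>\varepsilon$, where $n_\alpha$ is the nilpotency index of $N$ on $\Psi_\alpha$.
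\end{enumerate}
\end{corollary}

Adding a square changes the vanishing cycles only by a shift of the exponent. Hence we obtain a statement about every function.

\begin{corollary}\label{cor:stable}
Let $f$ be arbitrary, let $F=f+z^2$ on $X\times\C$, and let $i\colon X\to X\times\C$ be the zero section. Let $\cN^F_\bullet$ and $\varepsilon'$ be attached to $F$ and the exponent $\alpha+\frac12$. For all $\ell\geq0$ there are compatible isomorphisms of $\cO_{X\times\C}$-modules
\[
i_+\ker\big(N^\ell\colon\Phi_\alpha(f)\to\Phi_\alpha(f)\big)\;\cong\;\cN^F_{\ell+\varepsilon'}/\cN^F_{\varepsilon'} .
\]
\end{corollary}

\subsection{Arbitrary simple modules}
Let $Z_\ell=\supp N^\ell\Psi_\alpha$. Off this set, both sides of \eqref{eq:question} equal $\cM f^{-\alpha}$.

\begin{thm}\label{thm:generic}
For all $\cS$, $f$, $\alpha$ and $\ell\geq0$, the support of $W_\ell/\sD_X\cN_\ell$ is a nowhere dense closed subset of $Z_\ell$. In particular, \eqref{eq:question} holds whenever $Z_\ell$ is finite.
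\end{thm}

This settles the question on curves. In every higher dimension the answer is negative.

\begin{thm}\label{thm:counter}
Let $n\geq2$, $f=x_1\cdots x_n$, $X=\{f\neq1\}\subseteq\C^n$ and $\alpha=0$. There is a simple regular holonomic $\sD_X$-module $\cS$ with full support, underlying a pure Hodge module, such that
\[
\cN_{n-1}=W_0\subsetneq W_1 .
\]
Thus \eqref{eq:question} fails for $1\leq\ell\leq n-1$.
\end{thm}

\subsection{Methods and limitations}
Theorem \ref{thm:generic} is proved by dualizing $e$. A relation among the resulting functionals would force $d\log f$ to be exact, by an argument familiar from the theorem of Kolchin and Ostrowski \cite{Kol68}. For Thom--Sebastiani sums we multiply by powers of $f_2/f$, whose effect on vanishing cycles is given by the moments of Euler's beta integral. The role of that integral for such sums is classical \cite{Var82}, and the convolution map we use is the one underlying \cite{Sai94,MSS20}.

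These results answer the question as posed, but they do not decide \eqref{eq:question} for $\cS=\cO_X$ and every $f$. Remark \ref{rem:limit} shows that surjectivity of $e$ cannot do so. Nor do we obtain an extension of the formula for the Hodge level in \cite{LY25}.

\section{Recollection on nearby cycles and weights}\label{sec:recollection}

\subsection{Two lattices}
We identify $\iota_+\cM$ with $\cM[s]f^s$, where $s=-\d_tt$ and $t$ acts bijectively by $s\mapsto s+1$. Let $A$ be the localization of $\C[s]$ at the ideal $(N)$, and let $\sD_A=A\otimes_\C\sD_X$. Following Beilinson and Bernstein \cite{BB93}, consider
\[
\cL_*=A\otimes_{\C[s]}\cM[s]f^s,
\qquad
\cL_!=\sD_A\,mf^{s+k}\quad(0\neq m\in\cM,\ k\gg0).
\]
The functional equation for $m$ shows that $\cL_!$ is independent of large $k$. It is also independent of $m$. Indeed, $\cM$ is simple over $(\sD_X)_f$, and $(Pm)f^{s+r}\in\sD_X[s]mf^s$ when $P\in\sD_X$ has order $r$.

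After localizing at $(N)$, the modules $V^\alpha\iota_+\cM$ and $V^{>\alpha}\iota_+\cM$ become $\cL_*$ and $\cL_!$. Therefore
\[
\Psi_\alpha=\cL_*/\cL_! .
\]
This is a holonomic $\sD_X$-module supported on $f^{-1}(0)$, and $N$ acts nilpotently on it. Write $w_\alpha\in\Psi_\alpha$ for the class of $w\in\cM[s]f^s$. It vanishes if $w\in V^{>\alpha}$. The operator $t$ induces isomorphisms $\Psi_\alpha\to\Psi_{\alpha+1}$ that commute with $N$ and satisfy $t(w_\alpha)=(tw)_{\alpha+1}$.

Define
\[
e(m)=(mf^s)_\alpha,\qquad E=e(\cM)\subseteq\Psi_\alpha .
\]
Then $E$ is an $\cO_X$-submodule, it is preserved by the isomorphisms $t$, and
\begin{equation}\label{eq:span}
\Psi_\alpha=\sum_{j\geq0}N^jE .
\end{equation}
These constructions commute with \'etale pullback.

\subsection{Weights and multiplicities}
Localizing the definition of $b_m^{(k)}$ at $(N)$ gives
\begin{equation}\label{eq:nu}
\nu_{m,\alpha}=\min\{\ell\geq0\mid N^\ell e(m)=0\}.
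\end{equation}
We use the following description of the weight filtration: $W_\ell$ is the image of $\cL_*\cap N^{-\ell}\cL_!$ under evaluation at $s=-\alpha$. In this generality it is \cite[Theorem 1.6 and Corollary 1.7]{LY26}, and it goes back to \cite{BB93}. Equivalently,
\begin{equation}\label{eq:weight}
\cM f^{-\alpha}/W_0=\Psi_\alpha/N\Psi_\alpha,
\qquad
W_\ell/W_0=(\ker N^\ell+N\Psi_\alpha)/N\Psi_\alpha ,
\end{equation}
where $mf^{-\alpha}$ corresponds to $e(m)$. In particular $\cN_\ell\subseteq W_\ell$. Since $\cL_!$ is generated by an element $mf^{s+k}$, we also have
\begin{equation}\label{eq:W0}
W_0=\sD_X\cdot\cN_0 .
\end{equation}

\section{Generic points of the support}

\begin{prop}\label{prop:generic}
Let $Q$ be a quotient of the $\sD_X[s]$-module $\Psi_\alpha$, and let $\eta$ be the generic point of an irreducible component $Z$ of $\supp Q$. Then $E_\eta\to Q_\eta$ is surjective.
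\end{prop}

\begin{proof}
Near a general point of $Z$, choose \'etale coordinates in which $Z=\{z_1=\dots=z_c=0\}$, and write $\d_i=\d/\d z_i$. The completion of $\cO_{X,\eta}$ is $R=k[[z_1,\dots,z_c]]$, where $k\cong\C(Z)$ is the common kernel of the $\d_i$. The element $f\in R$ is a nonzero nonunit.

Every element of $Q_\eta$ is killed by a power of $(z_1,\dots,z_c)$. Hence $Q_\eta$ and all its $\cO_{X,\eta}$-submodules are $R$-modules. By Kashiwara's equivalence \cite[\S1.6]{HTT},
\[
Q_\eta=H[\d_1,\dots,\d_c],\qquad H=\bigcap_i\ker z_i ,
\]
and $\dim_kH<\infty$ because $Q$ is holonomic. Consequently
\[
\Hom_k(Q_\eta,k)=R\otimes_kH^* .
\]
Under this identification, $\phi\mapsto-\phi\circ\d_i$ is differentiation on the factor $R$. The transpose of $N$, which we again denote by $N$, is a nilpotent endomorphism of $H^*$.

Let $P\subseteq R\otimes H^*$ be the $R$-submodule of functionals vanishing on the image of $E_\eta$. We must show that $P=0$. By \eqref{eq:span},
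\begin{equation}\label{eq:nokernel}
P\cap\ker N=0 .
\end{equation}
The identity
\[
\big(f\d_i-s\,\d_i(f)\big)(mf^s)=f\,(\d_im)f^s
\]
shows that $E_\eta$ is stable under $f\d_i-\d_i(f)N$. Transposing, we find that $P$ is stable under $f\d_i+\d_i(f)N$. Let $K$ be the fraction field of $R$. Then $P_K=K\otimes_RP$ is stable under the operators
\[
\nabla_i=\d_i+\frac{\d_i(f)}{f}\,N ,
\]
which commute with $N$.

Suppose that $P\neq0$, and let $j$ be minimal with $P'=P_K\cap\ker N^j\neq0$. By \eqref{eq:nokernel} we have $j\geq2$. Put $H^*_j=\ker(N^j|_{H^*})$. The space $P'$ embeds into $K\otimes(H^*_j/H^*_{j-1})$, where $\nabla_i$ acts as $\d_i$. A subspace stable under all the $\d_i$ has a basis of constant vectors, namely its reduced row echelon basis. Let $\phi\in P'$ be the preimage of a nonzero constant vector. Injectivity gives $\nabla_i\phi=0$ for all $i$. Thus $\theta=N^{j-1}\phi$ is a nonzero constant vector, and
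\[
\d_i\big(N^{j-2}\phi\big)=-\frac{\d_i(f)}{f}\,\theta .
\]
Taking a suitable coordinate, we obtain $h\in K$ with $\d_i(h)=\d_i(f)/f$ for all $i$.

This is impossible. Let $p$ be an irreducible factor of $f$ in $R$. Some $\d_i(p)$ has smaller order than $p$, so it is not divisible by $p$. For this $i$, the element $\d_i(f)/f$ has a simple pole along $p$. However, $\d_i(h)$ has either no pole along $p$ or a pole of order at least two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $K_\ell=\ker N^\ell\subseteq\Psi_\alpha$, and let $K'_\ell$ be the $\sD_X[s]$-submodule generated by $E\cap K_\ell$. By \eqref{eq:nu}, \eqref{eq:weight} and \eqref{eq:W0}, the holonomic module $W_\ell/\sD_X\cN_\ell$ is a quotient of $K_\ell/K'_\ell$.

Let $I$ be the ideal of $Z_\ell$. For $v\in E$, some power $I^r$ kills $N^\ell v$, and then $I^rv\subseteq E\cap K_\ell$. By \eqref{eq:span}, the module $Q=\Psi_\alpha/K'_\ell$ is therefore supported in $Z_\ell$. It surjects onto $N^\ell\Psi_\alpha$, so its support is exactly $Z_\ell$.

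Let $\eta$ be a generic point of $Z_\ell$ and let $v\in(K_\ell)_\eta$. By Proposition \ref{prop:generic}, we can write $v=v_1+v_2$ with $v_1\in E_\eta$ and $v_2\in(K'_\ell)_\eta$. Then $v_1\in(E\cap K_\ell)_\eta$, so $v\in(K'_\ell)_\eta$. Hence $K_\ell/K'_\ell$ vanishes at $\eta$.
\end{proof}

\section{Thom--Sebastiani sums}

In this section $\cS=\cO_X$ and $\alpha\in\Q$. We write $(a)_r=a(a+1)\cdots(a+r-1)$.

\subsection{Moments of the beta integral}

\begin{lemma}\label{lem:beta}
Let $B$ be a finite-dimensional quotient of $\C[b,c]$ whose points are $(b_1,\gamma),\dots,(b_p,\gamma)$, with distinct real numbers $0<b_i<\gamma$. Then the elements $(b)_r/(c)_r$, for $r\geq0$, span $B$ over $\C$.
\end{lemma}

\begin{proof}
Functions that are holomorphic near these points define elements of $B$. The element $\Gamma(b)\Gamma(c-b)/\Gamma(c)$ is a unit, so it suffices to prove the claim for
\[
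J_r=\frac{\Gamma(b)\Gamma(c-b)}{\Gamma(c)}\cdot\frac{(b)_r}{(c)_r}
=\int_0^1w^r\,\rho^b(1+\rho)^{-c}\,\frac{dw}{w(1-w)},
\qquad \rho=\frac{w}{1-w}.
\]
A linear functional on $B$ is a finite sum $\sum a_{ijk}\,\d_b^j(-\d_c)^k|_{(b_i,\gamma)}$. If it kills every $J_r$, then the integrable function
\[
\frac{(1+\rho)^{-\gamma}}{w(1-w)}\sum_{i,j,k}a_{ijk}\,\rho^{b_i}\log^j(\rho)\log^k(1+\rho)
\]
on $(0,1)$ has all moments zero. By the Weierstrass approximation theorem it vanishes identically. Continuing the sum analytically around $\rho=-1$ any number of times shows that the coefficient of each power of $\log(1+\rho)$ is zero. The functions $\rho^{b_i}\log^j\rho$ are linearly independent, so all $a_{ijk}$ vanish.
\end{proof}

\subsection{Surjectivity}
We use two results of Kashiwara \cite{Kas76}. The roots of the Bernstein--Sato polynomial $b_g$ of a function $g$ are negative rational numbers. If $g$ has no critical points outside $g^{-1}(0)$, then $\sD[s]g^s$ is coherent over $\sD$.

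\begin{prop}\label{prop:TS}
Let $X=X_1\times X_2$ and $f=f_1+f_2$, with $f_i$ a nonconstant function on $X_i$. Then $E\to\Phi_\alpha$ is surjective.
\end{prop}

\begin{proof}
The claim is local at a point $(x_1,x_2)\in f^{-1}(0)$. After adding opposite constants to $f_1$ and $f_2$ and shrinking, we may assume that $f_i(x_i)=0$ and that $f_i$ has no nonzero critical value.

Let $\bar e$ and $\bar E$ be the images of $e$ and $E$ in $\Phi_\alpha$. By \eqref{eq:span}, it is enough to show that $N\bar E\subseteq\bar E$. Applying a large power of $t$, we reduce to proving that
\begin{equation}\label{eq:goal}
N\bar e(h)\in\bar E\quad\text{in }\Phi_\gamma,
\qquad\text{for }\gamma>0\text{ and }h=h_1h_2,\ h_i\in\cO_{X_i}.
\end{equation}

\emph{Step 1: convolution.}
Write $\cB=\cO_X[\d_t]\delta\subseteq\cM[s]f^s$, with $\delta=f^s$. Define $\cB_i$, $\delta_i$, $t_i$ and $s_i$ in the same way for $f_i$. For a function $g$ and a vector field $\xi$ we have
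\[
\xi(g\,\d_t^a\delta)=\xi(g)\,\d_t^a\delta-\xi(f)g\,\d_t^{a+1}\delta,
\qquad
s(g\,\d_t^a\delta)=a\,g\,\d_t^a\delta-fg\,\d_t^{a+1}\delta .
\]
It follows that
\[
\mu\colon\cB_1\boxtimes\cB_2\to\cB,
\qquad
g_1\d_{t_1}^a\delta_1\boxtimes g_2\d_{t_2}^b\delta_2\mapsto g_1g_2\,\d_t^{a+b}\delta
\]
is $\sD_X$-linear. It transforms each $\d_{t_i}$ into $\d_t$, and it transforms $s_1+s_2$ into $s$. Put $u=h_1\delta_1\boxtimes h_2\delta_2$, and define
\[
\lambda\colon\C[s_1,s_2]\to\Phi_\gamma,
\qquad
\lambda(p)=\text{the class of }\mu(pu)_\gamma .
\]
Then $\lambda(1)=\bar e(h)$ and $\lambda((s_1+s_2)p)=s\lambda(p)$.

\emph{Step 2: $\lambda$ factors through a finite-dimensional algebra.}
The modules $\cG_i=\sD_{X_i}[s_i]\delta_i$ are coherent over $\sD_{X_i}$. Hence $\mu(\cG_1\boxtimes\cG_2)$ lies in $V^{-C}\iota_+\cM$ for some $C\geq0$. Fix an integer $k>\gamma+C$, and let $v\in\mu(t_1^k\cG_1\boxtimes\cG_2)$. Since $\d_{t_1}^kt_1^k=(-s_1)_k$, we have $\d_t^kv\in V^{-C}$. Thus $(\d_t^kv)_{\gamma-k}=0$. Applying $t^k$ gives
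\[
(s+1)\cdots(s+k)\,v_\gamma=0 .
\]
On $\Psi_\gamma$ this polynomial is a unit times $N^\varepsilon$, so $v_\gamma$ maps to zero in $\Phi_\gamma$. The same argument applies with the two factors exchanged.

The polynomial $q_i(s_i)=\prod_{j=0}^{k-1}b_{f_i}(s_i+j)$ maps $\cG_i$ into $t_i^k\cG_i$. Therefore, for $M\gg0$, the map $\lambda$ factors through
\[
B=\C[s_1,s_2]\big/\big(q_1(s_1),\,q_2(s_2),\,(s_1+s_2+\gamma)^M\big).
\]
All roots of $q_1$ and $q_2$ are negative. So $B$ satisfies the hypothesis of Lemma \ref{lem:beta}, with $b=-s_2$ and $c=-s_1-s_2$.

\emph{Step 3: powers of $f_2/f$.}
We have $f_2^rhf^{s-r}=t^{-r}\mu(t_2^ru)$ and $(-s)_r\,t^{-r}=\d_t^r$. Hence
\[
(-s)_r\cdot f_2^rhf^{s-r}=\mu\big(\d_{t_2}^rt_2^ru\big)=\mu\big((-s_2)_r\,u\big).
\]
Because $\gamma>0$, the polynomial $(-s)_r$ is invertible on $\Phi_\gamma$. We obtain
\[
\bar e\big(h\,(f_2/f)^r\big)=\lambda\left(\frac{(-s_2)_r}{(-s_1-s_2)_r}\right).
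\]
Lemma \ref{lem:beta} now gives $\lambda(B)\subseteq\bar E$. In particular $N\bar e(h)=\lambda(s_1+s_2+\gamma)$ lies in $\bar E$, which is \eqref{eq:goal}.
\end{proof}

\subsection{Proofs of the results on the structure sheaf}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Surjectivity of $E\to\Phi_\alpha$ is \'etale local, and $\Phi_\alpha$ vanishes near a noncritical point. In case (a) we apply Proposition \ref{prop:generic}, and in case (b) Proposition \ref{prop:TS}. At a point of multiplicity two, the splitting lemma gives $f=g(x)+z^2$ \'etale locally. If $g$ is nonconstant, we are in case (b). If $g=0$, then $N=0$ on $\Psi_\alpha$, and \eqref{eq:span} applies.

Let $\ell\geq\varepsilon$ and $v\in\ker N^\ell$. Choose $m$ with $e(m)-v\in\ker N^\varepsilon$. Then $N^\ell e(m)=0$, so $mf^{-\alpha}\in\cN_\ell$. By \eqref{eq:weight}, this proves $W_\ell=\cN_\ell+W_\varepsilon$.

In view of \eqref{eq:W0}, it remains to show that $W_1=\sD_X\cN_1$ when $\alpha\in\Z$. We follow an observation of \cite{LY26}, and we may take $\alpha=0$. Then $f^s\in\cL_!$ and $W_0=\cO_X$. By \cite[(4.5.9)]{Sai90}, the quotient $W_1/W_0$ is the direct sum of the intersection cohomology modules of the irreducible components of $f^{-1}(0)$. For a vector field $\xi$, the identity
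\[
s\,\frac{\xi(f)}{f}\,f^s=\xi\cdot f^s
\]
shows that $\xi(f)/f\in\cN_1$. Along each component, one of these functions has a pole. Hence they generate $W_1/W_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:level}]
Part (1) follows from $W_\ell=\cN_\ell+W_\varepsilon$ and the inequality $\omega\leq\nu$.

Suppose that $N\Phi_\alpha=0$, that is, $N\Psi_\alpha\subseteq\ker N^\varepsilon$. Then \eqref{eq:nu} and \eqref{eq:weight} give $W_\ell=\cN_\ell$ for $\ell\geq\varepsilon$. If $\alpha\in\Z$, we also have $W_0=\cN_0$, because $\cO_Xf^s\subseteq\cL_!$ when $\alpha=0$.

Suppose instead that $N\Phi_\alpha\neq0$, so that $n_\alpha\geq\varepsilon+2$. Choose $v\in\Psi_\alpha$ with $N^{n_\alpha-1}v\neq0$, and choose $m$ with $e(m)-Nv\in\ker N^\varepsilon$. Then $\omega_{m,\alpha}\leq\varepsilon$ by \eqref{eq:weight}, and $\nu_{m,\alpha}=n_\alpha-1$ by \eqref{eq:nu}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
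The Thom--Sebastiani theorem for vanishing cycles \cite{Sai94,MSS20} gives an isomorphism $\Phi_{\alpha+1/2}(F)\cong i_+\Phi_\alpha(f)$ that commutes with $N$. By Proposition \ref{prop:TS}, the module $(\cO_{X\times\C})_F$ surjects onto it. By \eqref{eq:nu}, the preimage of $\ker N^\ell$ is identified with $\cN^F_{\ell+\varepsilon'}$.
\end{proof}

\section{Examples}

\subsection{A counterexample along normal crossings}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\cV$ be the $(n-1)$-st symmetric power of the Gauss--Manin connection of the Legendre family $y^2=x(x-1)(x-\tau)$ over $\C\setminus\{0,1\}$. It underlies a polarized variation of Hodge structure of rank $n$. It is irreducible, since the Legendre monodromy is Zariski dense in $\mathrm{SL}_2$. Its monodromy at $0$ is unipotent with a single Jordan block.

The complement of $f^{-1}(0)$ in $X$ is isomorphic to $(\C^*)^{n-1}\times(\C\setminus\{0,1\})$, with $f$ as the second projection. So $f^*\cV$ is irreducible. Let $\cS$ be its intermediate extension to $X$.

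We compute $\Psi_0$; here $N=s$. Let $\Lambda_0$ be Deligne's canonical extension of $\cV$ across $0$, and put $\Lambda=f^*\Lambda_0$. Then $\cM=\Lambda_f$ and $\cL_!=\sD_A\Lambda f^{s+k}$ for $k\gg0$. The completion of $\Lambda_0$ at $0$ is $\C[[\tau]]\otimes H$, where $\dim H=n$ and $\tau\d_\tau$ acts on $H$ by a nilpotent operator $T$ with one Jordan block.

Let $\widehat\cO$ be the $f$-adic completion of $\cO_X$. Every element of $\Psi_0$ is killed by a power of $f$. We may therefore compute $\Psi_0$ and $E$ after tensoring with $\widehat\cO$, which turns $\Lambda$ into $\widehat\cO\otimes H$. For $a\in\Z^n$ and $v\in H_A=A\otimes H$ we have
\[
\d_{x_i}\big(x^av\,f^s\big)=x_i^{-1}x^a\,(a_i+s+T)v\,f^s .
\]
The operator $a_i+s+T$ is invertible on $H_A$ unless $a_i=0$. Let $\kappa(a)$ be the number of negative entries of $a$. It follows that $\widehat\cO\otimes\cL_!$ consists of the series whose coefficient at $x^a$ lies in $(s+T)^{\kappa(a)}H_A$ for every $a$. Consequently
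\begin{equation}\label{eq:model}
\Psi_0=\bigoplus_{a\in\Z^n}x^a\cdot H_A/(s+T)^{\kappa(a)}H_A,
\qquad
\cM/W_0=\bigoplus_{a\in\Z^n}x^a\cdot H/T^{\kappa(a)}H ,
\end{equation}
and $E$ is the direct sum of the images of the spaces $x^aH$.

Let $1\leq\kappa\leq n$ and $v\in H$. From
\[
(s+T)^{-\kappa}v=\sum_{j\geq0}\binom{-\kappa}{j}s^{-\kappa-j}\,T^jv
\]
we deduce that
\[
s^{n-1}v\in(s+T)^\kappa H_A
\iff T^{n-\kappa}v=0
\iff v\in T^\kappa H .
\]
By \eqref{eq:nu} and \eqref{eq:model}, this says that $\cN_{n-1}=W_0$.

Now take $a=(-1,\dots,-1)$ and $v\in H$ with $T^{n-1}v\neq0$. Since $T^n=0$, the vector
\[
w=s^{-1}(s+T)^nv
\]
belongs to $H_A$. The class of $x^aw$ in $\Psi_0$ is killed by $s$. Its image in $\cM/W_0$ is $n\,x^aT^{n-1}v$, which is nonzero. By \eqref{eq:weight}, $W_1\neq W_0$.
\end{proof}

\begin{remark}
For $n=2$, the set $Z_1$ is the union of the two axes, and $W_1/\sD_X\cN_1$ is supported at the origin. So the exceptional set in Theorem \ref{thm:generic} can have codimension one in $Z_\ell$. Local systems with equal unipotent monodromies around the two axes are familiar from the theory of singularities of normal functions; see \cite{BFNP}.
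\end{remark}

\subsection{Two examples for the structure sheaf}
Let $f=x^2y^2+z^3$ and $\alpha=5/6$. By the Thom--Sebastiani theorems in \cite{Sai94,MSS20}, the largest root of $b_f$ is $-5/6$, it has multiplicity two, and $zf^s\in V^{>5/6}$. Hence $\nu_{1,\alpha}=2$ and
\[
(1+3s\,z^3/f)f^s=\d_z(zf^s)\in\cL_! .
\]
This gives
\[
e(z^3/f)=-\frac1{3s}\,e(1)=\Big(\frac25+\frac{12}{25}N\Big)e(1).
\]
The function $m=z^3/f-2/5$ therefore represents a nonzero multiple of $Ne(1)$. It has $\omega_{m,\alpha}=0$ and $\nu_{m,\alpha}=1$, as in Corollary \ref{cor:level}(2).

\begin{remark}\label{rem:limit}
Let $f=x_1x_2x_3$, $\cS=\cO_X$ and $\alpha=0$. The computation \eqref{eq:model} applies with $H=\C$ and $T=0$. In degree $(-1,-1,-1)$ the module $\Phi_0$ is $A/(s^2)$, while the image of $E$ consists of the constants. So the surjectivity in Theorem \ref{thm:main} fails for this $f$, although $W_\ell=\cN_\ell$ for all $\ell$. A proof of \eqref{eq:question} for $\cO_X$ and arbitrary $f$ would therefore need a further idea.
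\end{remark}

\end{document}
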